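\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Sampling constrained permutations\\ by switching between two solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formula for \emph{permutations with disjunctive constraints} (PDC) asks for several permutations that jointly avoid a list of forbidden partial assignments. He, Qiu and Sun showed that its solutions can be sampled almost uniformly in polynomial time if the permutations are not too small and $pk^{518}\Delta^{786}$ is below a constant. Here $p$ is the violation probability, $k$ the width and $\Delta$ the constraint degree.

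We give a short, self-contained proof of a stronger theorem. It is enough that $p(k\Delta)^{10}$ be below a constant, and the running time for $n$ variables and error $\eps$ is $O(\Delta n^3(n/\eps)^{0.01})$. The proof places two independent solutions at opposite corners of a hypercube of assignments whose coordinates are transpositions. This reduces the analysis to the local lemma and an elementary inequality on the hypercube. A separate short argument recovers the nearly linear running time of He, Qiu and Sun for uniform formulas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A uniformly random permutation is easy to generate, but the task changes once some patterns are forbidden. Forbidding single entries gives the problem of sampling perfect matchings in a bipartite graph \cite{JS89}. Forbidding combinations of entries, possibly from different permutations, gives Latin transversals, hypergraph packings and many related objects \cite{ES91,LS07,HS17}. The PDC model of He, Qiu and Sun \cite{HQS24} covers all of these.

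A \emph{PDC formula} $\Phi$ consists of disjoint sets of variables $P_1,\dots,P_m$, called \emph{permutation sets}, domains $Q_1,\dots,Q_m$ with $|Q_i|=|P_i|$, and a set $\cC$ of constraints of the form
\[
(v_1\ne c_1)\lor\dots\lor(v_r\ne c_r),\qquad r\ge1 .
\]
An assignment is \emph{valid} if it maps each $P_i$ bijectively onto $Q_i$. A \emph{solution} is a valid assignment that satisfies every constraint. We write $\mathbb P$ and $\mu$ for the uniform distributions on valid assignments and on solutions. Two constraints are \emph{related} if they mention the same variable, or the same value of the same permutation. The parameters of $\Phi$ are:
\begin{itemize}
\item $n$, the number of variables, and $q=\min_i|P_i|$;
\item $k$, the largest number of variables in a constraint;
\item $\Delta$, the largest number of constraints related to one constraint, itself included;
\item $p$, the largest probability under $\mathbb P$ that a given constraint is violated.
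\end{itemize}

\subsection{Sampling LLL}
The lopsided Lov\'asz Local Lemma (LLL) shows that a solution exists when $\e p\Delta\le1$ \cite{ES91,LS07}, and Harris and Srinivasan \cite{HS17} gave an algorithm that finds one. Sampling a nearly uniform solution is harder.

For \emph{independent} variables, a line of work that includes \cite{Moi19,FHY21,WY24} has now reached the condition $pD^2\lesssim1$, where $D$ is the dependency degree. This is due to Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ26}, Achlioptas \cite{Ach26}, and Jain, Mizgerd and Pham \cite{JMP26}. One can apply these theorems to a PDC formula by treating each permutation as one variable, but then $D$ grows with the size of the permutation. Already for derangements this gives $p=1/n$ and $D=n-1$, whereas $\Delta=1$.

To our knowledge, the only earlier proof of a sampling LLL for general PDC formulas is that of \cite{HQS24}. It runs a Markov chain on a compressed state space. Each step uses a sampler built from estimates for dense permanents and a concentration inequality, and mixing is proved by a multistage coupling analysed through witness sequences.

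\subsection{Main results}
Put $q_{\min}=22^{20}$; no constant in this paper has been optimized. Running times are worst case, with unit cost for arithmetic and for drawing a uniform integer.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $\eps\in(0,1)$ and a PDC formula with
\begin{equation}\label{eq:cond}
q\ge q_{\min}\qquad\text{and}\qquad 10^{20}\,p\,(k\Delta)^{10}\le1,
\end{equation}
outputs a valid assignment whose distribution is within total variation distance $\eps$ of $\mu$. Its running time is $O\bigl(\Delta n^3(n/\eps)^{0.01}\bigr)$.
\end{theorem}

This contains the main theorem of \cite{HQS24} (Theorem 1.4, restated as Theorem 9.2). That theorem assumes $q$ large and $cpk^{518}\Delta^{786}\le1$ for a constant $c$, and gives time $\widetilde O(\Delta n^7/\eps^2)$.

A formula is \emph{$(k,q)$-uniform} if every constraint has exactly $k$ variables and every permutation set has size $q$. For such formulas we also recover the faster algorithm of \cite{HQS24}.

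\begin{theorem}\label{thm:unif}
For $(k,q)$-uniform formulas with $q\ge q_{\min}$, $k\ge24$ and $q^k\ge(k\Delta)^{24}$, the same sampling task can be solved in time $\widetilde O\bigl(k\Delta n(n/\eps)^{\theta}\bigr)$, where $\theta=20\Delta q^{-k/2}<0.001$.
\end{theorem}

This contains Theorems 1.3 and 9.1 of \cite{HQS24}, and hence the applications derived from them there. Its proof is confined to Section~\ref{sec:unif} and plays no part in Theorem~\ref{thm:main}. We neither use nor reprove the results of \cite{HQS24} on dense permanents.

\section{Technical overview}

\subsection{Switching between two solutions}
Suppose for a moment that the variables are independent, and take two independent solutions $\sigma$ and $\tau$. Choosing the value of each variable from either $\sigma$ or $\tau$ gives a hypercube of assignments. Few constraints can be violated anywhere in this hypercube, and those that can form small components. Exchanging $\sigma$ and $\tau$ on one component gives another pair of solutions, so it preserves the joint distribution. Exchanging them on all components turns $\sigma$ into $\tau$. Thus a function that changes little under small exchanges has small variance, which is a Poincar\'e inequality.

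For permutations this fails. An exchange preserves bijectivity only if it follows whole alternating cycles of $\sigma\cup\tau$, and these are long.

\subsection{Switch networks}
We use a different hypercube. Arrange points along a randomly cut path and regard each edge as a switch that transposes its two ends. Applying the even switches and then the odd switches produces an \emph{exactly} uniform permutation, although no point moves more than two steps. Applying an arbitrary subset of the switches still produces a permutation. So we obtain a hypercube of valid assignments, with $\sigma$ at one corner and an independent assignment at the opposite corner, in which each constraint depends on $O(k)$ coordinates.

Our Markov chain draws such a network and flips one component. The argument above needs the opposite corner to be a solution, which the chain cannot arrange. The local lemma shows that conditioning on this event increases the probability of any local outcome only slightly. For this step we use one network on the variables and another on the values, so that the opposite corner is still uniform when either network is fixed.

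The resulting Poincar\'e inequality has a small additive error, so it gives mixing from a warm start. We obtain warm starts by inserting the constraints gradually.

\subsection{Origin of the ideas}
Exchanging parts of two configurations goes back to Jerrum and Sinclair \cite{JS89} and van den Berg \cite{vdB93}. Chazottes, Redig and V\"ollering \cite{CRV11} obtained weak Poincar\'e inequalities from disagreement percolation. Closest to our use is the work of Galanis and \v Stefankovi\v c \cite{GS26} on spin systems. They prove weak Poincar\'e inequalities by switching disagreement components of two samples and applying the same hypercube inequality. Inserting constraints gradually is the approach of \cite{WY24,LWYZZ26,Ach26,JMP26}; in particular, \cite{JMP26} performs each insertion by running a reversible chain from a warm start.

The network combines two classical facts: every permutation is a product of two involutions (see \cite{BS15}), and the Feller coupling generates the cycle type of a uniform permutation (see \cite{ABT03}). Our contribution is the hypercube built from them (Section~\ref{sec:net}) and the comparison that makes it algorithmic (Lemma~\ref{lem:tilt}).

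\section{Preliminaries}\label{sec:prelim}

The proofs for this section are standard and are given in Appendix~\ref{app}.

\subsection{Notations}
Rename the values so that the $2m$ sets $P_i,Q_i$ are disjoint. We call these sets \emph{classes} and their elements \emph{points}. Let $q_v=|P_i|$ for $v\in P_i$.

We identify an assignment with its set of pairs $(v,\sigma(v))$, and a constraint with its set of pairs $(v_j,c_j)$. Thus $\sigma$ violates $C$ exactly when $C\subseteq\sigma$. Constraints that no valid assignment violates are discarded, so each constraint is a \emph{matching}, meaning a subset of a valid assignment. Two constraints are related exactly when they share a point; otherwise we call them \emph{disjoint}. Each point lies in at most $\Delta$ constraints, so $\sum_C|C|\le n\Delta$.

Since $(r/\e)^t\le r(r-1)\cdots(r-t+1)\le r^t$ for $t\le r$, every matching $E$ satisfies
\begin{equation}\label{eq:base}
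\prod_{(v,c)\in E}\frac1{q_v}\ \le\ \mathbb P[E\subseteq\sigma]\ \le\ \prod_{(v,c)\in E}\frac{\e}{q_v}.
\end{equation}
We use $k,\Delta,p$ only as upper bounds. Hence our lemmas also apply, with the same parameters, after constraints are deleted.

\subsection{Lopsided Lov\'asz Local Lemma}
Consider a probability space made of finitely many independent uniform bijections and coins. Its \emph{sites} are the coins and the elements of the domain and range of each bijection. A \emph{pattern} $E$ is an event that prescribes some pairs of the bijections and the outcomes of some coins. Let $\|E\|$ be the number of sites it mentions. For a family $\cB$ of patterns, $\overline\cB$ is the event that none of them occurs. We need the following form of the local lemma; compare \cite{ES91,LS07,HSS11}.

\begin{lemma}\label{lem:lll}
Let $\cB$ be a finite family of patterns, each mentioning between $1$ and $\kappa$ sites. Suppose that for each site, the members that mention it have total probability at most $\eta$, where $\kappa\eta\le1/4$. Then $\Prb[\overline\cB]>0$, and every pattern $E$ satisfies
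\[
\Prb[E\mid\overline\cB]\le(1-2\eta)^{-\|E\|}\,\Prb[E]\le \e^{4\eta\|E\|}\,\Prb[E].
\]
In particular, $\Prb[E\mid\overline\cB]\le2\Prb[E]$ if $\|E\|\le\kappa$.
\end{lemma}

Take $\cB=\cC$, $\kappa=2k$ and $\eta=p\Delta$. With \eqref{eq:base} and $\e^{1.08}<3$, this gives the next corollary.

\begin{corollary}\label{cor:spread}
If $kp\Delta\le1/100$, then $\Phi$ has a solution and every matching $E$ satisfies
\[
\mu(E\subseteq\sigma)\le\prod_{(v,c)\in E}3/q_v .
\]
If $|E|\le k$, then also $\mu(E\subseteq\sigma)\le2\,\mathbb P[E\subseteq\sigma]$.
\end{corollary}

Components will be bounded by Alon's $2$-tree argument \cite{Alo91}.

\begin{lemma}\label{lem:tree}
Let $G$ be a graph on $\cC$ in which related constraints are adjacent and closed neighbourhoods have size at most $D$. Let $\ell\ge1$ be an integer. Suppose constraints are marked at random so that any $\ell$ pairwise disjoint ones are all marked with probability at most $\rho^\ell$, where $12D^2\rho\le1$. Then a given constraint lies in a connected set of at least $\ell\Delta$ marked constraints with probability at most $\e^{-\ell}/D$.
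\end{lemma}

\subsection{Markov chains and inequalities}
Let $M$ be a symmetric transition matrix on the solutions. Its Dirichlet form is
\[
\cE(f)=\langle f,f-Mf\rangle_\mu=\tfrac12\sum_{\sigma,\sigma'}\mu(\sigma)M(\sigma,\sigma')\bigl(f(\sigma)-f(\sigma')\bigr)^2 .
\]
If $M$ stays put with probability at least $1/2$, then its eigenvalues lie in $[0,1]$. So $\langle f,M^2f\rangle_\mu\le\langle f,Mf\rangle_\mu$, that is,
\begin{equation}\label{eq:drop}
\Var_\mu(Mf)\le\Var_\mu(f)-\cE(f).
\end{equation}

\begin{lemma}[Enflo \cite{Enf69}]\label{lem:enflo}
Let $u$ be uniform in $\{0,1\}^h$. Write $\bar u$ for its complement and $u^i$ for $u$ with coordinate $i$ flipped. Every $g:\{0,1\}^h\to\mathbb R$ satisfies
\[
\E\bigl(g(u)-g(\bar u)\bigr)^2\le\sum_{i=1}^h\E\bigl(g(u)-g(u^i)\bigr)^2 .
\]
\end{lemma}

\section{Switch networks}\label{sec:net}

\subsection{Layouts}
Give each class of size $r$ its own \emph{positions} $1,\dots,r$ and \emph{switches} $1,\dots,r-1$, where switch $j$ joins positions $j$ and $j+1$. Let $S$ be the set of all switches, so $|S|\le2n$.

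\begin{definition}
A \emph{layout} $\xi$ places the points of each class bijectively on its positions, and declares each switch \emph{enabled} or \emph{disabled}. In a \emph{random layout} the placements are uniform, switch $j$ is enabled with probability $j/(j+1)$, and all these choices are independent.
\end{definition}

Fix a layout and a set $x\subseteq S$. Let $\alpha_x$ be the permutation of the points that exchanges the two ends of every enabled odd switch in $x$. Define $\beta_x$ in the same way from the even switches. Switches of equal parity have no common end, so $\alpha_x\alpha_y=\alpha_{x\oplus y}$ and $\beta_x\beta_y=\beta_{x\oplus y}$, where $\oplus$ is symmetric difference. For a valid assignment $\sigma$, put
\[
\pi_x=\alpha_x\beta_x,\qquad \sigma_x=\pi_x^{-1}\sigma\pi_x .
\]
Thus $(v,c)\in\sigma_x$ exactly when $(\pi_xv,\pi_xc)\in\sigma$. Every $\sigma_x$ is valid, and $\sigma_\emptyset=\sigma$.

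\begin{lemma}\label{lem:uniform}
Fix $\sigma$ and take a random layout. Then $\sigma_S$ has distribution $\mathbb P$. This remains true given the layout of all variable classes, or given the layout of all value classes.
\end{lemma}

\begin{proof}
The classes are laid out independently, so it suffices to show that $\pi_S$ is a uniform permutation on each class. The disabled switches cut the positions $1,\dots,r$ into runs. Each run carries a single cycle of $\pi_S$, because multiplying in its transpositions one at a time merges two cycles at each step.

For $1\le t\le r$, the last run has length $t$ with probability
\[
\frac1{r-t+1}\prod_{j=r-t+1}^{r-1}\frac j{j+1}=\frac1r .
\]
Given this, the earlier positions are cut as in a class of size $r-t$. The cycle lengths of a uniform permutation obey the same recursion, so $\pi_S$ has the correct distribution of cycle types. Since the placement is uniform, $\pi_S$ is uniform given its cycle type.
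\end{proof}

\subsection{Components}
If a point $z$ is at position $2j$ or $2j+1$, its \emph{window} consists of those positions among $2j-1,\dots,2j+2$ that exist in its class. Let $S(z)$ be the set of at most three switches with both ends in this window. Two facts follow directly from the definitions.
\begin{enumerate}
\item[(W1)] The point $\pi_xz$ is placed in the window of $z$, and depends on $x$ only through $x\cap S(z)$.
\item[(W2)] Each position lies in the windows of at most four points.
\end{enumerate}
Let $S(C)$ be the union of the sets $S(z)$ over the points $z$ of a constraint $C$. Then $1\le|S(C)|\le6k$, and each switch lies in at most $4\Delta$ of the sets $S(C)$. Whether $\sigma_x$ violates $C$ depends on $x$ only through $x\cap S(C)$.

\begin{definition}
Given $(\sigma,\xi)$, a constraint is \emph{live} if each of its pairs belongs to $\sigma_x$ for some $x$, which may depend on the pair. The \emph{components} are the connected components of the hypergraph on $S$ with edges $S(C)$, for $C$ live. We write $K(s)$ for the component of a switch $s$.
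\end{definition}

\begin{lemma}\label{lem:hybrid}
If $\sigma$ and $\sigma_S$ are solutions and $x$ is a union of components, then $\sigma_x$ is a solution.
\end{lemma}

\begin{proof}
Only a live constraint $C$ can be violated by $\sigma_x$. For such a constraint, $x\cap S(C)$ is either empty or all of $S(C)$. So $C$ has the same status under $\sigma_x$ as under $\sigma$ or under $\sigma_S$.
\end{proof}

Next we show that every corner of the hypercube can serve as its origin. Let $\xi_x$ be the layout with the same enabled switches as $\xi$ that places each point $z$ where $\xi$ places $\beta_xz$.

\begin{lemma}\label{lem:action}
The rule $x\cdot(\sigma,\xi)=(\sigma_x,\xi_x)$ is an action of the group $(2^S,\oplus)$. The components, and the probability of the layout, are constant on each orbit.
\end{lemma}

\begin{proof}
Use primes for the permutations defined by $\xi_x$. Then $\alpha'_y=\beta_x\alpha_y\beta_x$ and $\beta'_y=\beta_x\beta_y\beta_x=\beta_y$. Hence
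\[
\pi_x\pi'_y=\alpha_x\beta_x\,\beta_x\alpha_y\beta_x\,\beta_y=\pi_{x\oplus y}
\qquad\text{and}\qquad \beta_x\beta'_y=\beta_{x\oplus y}.
\]
These identities say that $y\cdot(x\cdot(\sigma,\xi))=(x\oplus y)\cdot(\sigma,\xi)$.

In particular, the set of assignments $\{\sigma_y:y\subseteq S\}$ is constant on an orbit, and so is the set of live constraints. The windows are constant because $\beta_x$ preserves each pair of positions $\{2j,2j+1\}$. Therefore the components are constant. Finally, the probability of a layout depends only on which switches are enabled.
\end{proof}

\section{Sampling algorithm}\label{sec:alg}

The \emph{switch chain} $M$ of a formula moves from a solution $\sigma$ as follows.
\begin{enumerate}
\item With probability $1/2$, stay at $\sigma$.
\item Otherwise draw a random layout $\xi$ and a uniform switch $s\in S$. Move to $\sigma_{K(s)}$ if it is a solution, and stay at $\sigma$ if it is not.
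\end{enumerate}

\begin{lemma}\label{lem:chain}
The matrix $M$ is symmetric, and one step takes time $O(n\Delta)$.
\end{lemma}

\begin{proof}
Fix $s$. By Lemma~\ref{lem:action}, the map $(\sigma,\xi)\mapsto K(s)\cdot(\sigma,\xi)$ is an involution that preserves the probability of the layout. It pairs the moves from $\sigma$ to $\sigma'$ with the moves from $\sigma'$ to $\sigma$.

By (W1), testing whether a pair belongs to some $\sigma_x$ takes at most $2^6$ trials. So the live constraints, the component $K(s)$ and the final check take time $O(n+\sum_C|C|)$.
\end{proof}

List the variables as $v_1,\dots,v_n$. Let $\Phi_j$ be the formula that keeps only the constraints mentioning at least one of $v_1,\dots,v_j$. Thus $\Phi_0$ has no constraints and $\Phi_n=\Phi$. Set
\[
\delta=\frac{\eps}{3n},\qquad \ell=\Bigl\lceil3\ln\frac{5n}\delta\Bigr\rceil,\qquad A=4n\,\e^{\ell/1000},\qquad t=\lceil A\ell\rceil,\qquad R=\Bigl\lceil\log_2\frac1\delta\Bigr\rceil .
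\]

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm} $\mathsf{Sample}(\Phi,\eps)$
\begin{enumerate}
\item Draw a uniform valid assignment $\sigma$.
\item For $j=1,\dots,n$: while $\sigma$ is not a solution of $\Phi_j$, update $\sigma$ by a run of $t$ steps of the switch chain of $\Phi_{j-1}$. If some stage $j$ needs more than $R$ runs, abort and output any valid assignment.
\item Output $\sigma$.
\end{enumerate}}}
\end{center}

\section{A weak Poincar\'e inequality for the switch chain}\label{sec:mix}

Assume \eqref{eq:cond} throughout this section. Our goal is the following lemma.

\begin{lemma}\label{lem:poincare}
For every integer $\ell\ge1$ and every function $f$ from the solutions to $[0,1]$, the switch chain satisfies
\[
\Var_\mu(f)\le4n\,\e^{\ell/1000}\bigl(\cE(f)+\e^{-\ell}\bigr).
\]
\end{lemma}

\subsection{Components are small}
Put $T=6k\Delta\ell$.

\begin{lemma}\label{lem:small}
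Fix a layout and a switch $s$, and let $\sigma\sim\mu$. Then $\Prb[\,|K(s)|>T\,]\le\e^{-\ell}$.
\end{lemma}

\begin{proof}
Take $\ell$ pairwise disjoint constraints, and let the matching $F$ be their union. Suppose they are all live. By (W1), each $(v,c)\in F$ has a \emph{witness} $(v',c')\in\sigma$, with $v'$ in the window of $v$ and $c'$ in the window of $c$. There are at most $16^{|F|}$ ways to choose the witnesses. By (W2), one pair is the witness of at most four pairs of $F$, all from its own permutation. So by Corollary~\ref{cor:spread}, the constraints are all live with probability at most
\[
\prod_{(v,c)\in F}16\Bigl(\frac3{q_v}\Bigr)^{1/4}\le\prod_{(v,c)\in F}q_v^{-1/5}\le p^{\ell/5}.
\]
The first inequality uses $q\ge22^{20}$, and the second uses \eqref{eq:base}.

Join $C$ and $C'$ when $S(C)\cap S(C')\ne\emptyset$. Lemma~\ref{lem:tree} applies to this graph with $D=24k\Delta$ and $\rho=p^{1/5}$, since $12D^2\rho\le6912/10^4$. If $|K(s)|>T$, then $K(s)$ comes from a connected set of more than $\ell\Delta$ live constraints. This set contains one of the at most $4\Delta\le D$ constraints with $s\in S(C)$. A union bound over them completes the proof.
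\end{proof}

\subsection{Conditioning on the opposite corner}
A random layout consists of independent bijections and coins. Its sites are the points, the positions and the switches.

The \emph{view} of a point $z$ is the pattern that records which point occupies each position in the window of $z$, and which switches of $S(z)$ are enabled. It mentions at most $11$ sites. The view of a constraint $C$ combines the views of its points, and mentions at most $22k$ sites. The possible views of $C$ partition the set of layouts. For fixed $\sigma$, the view of $C$ determines $S(C)$, whether $C$ is live, and whether $\sigma_S$ violates $C$.

\begin{lemma}\label{lem:tilt}
Fix $\sigma$. Every pattern $E$ of the random layout satisfies
\[
\Prb[E\mid\sigma_S\text{ is a solution}]\le\e^{16p\Delta\|E\|}\,\Prb[E].
\]
\end{lemma}

\begin{proof}
Let $\cB$ list, for each constraint $C$, all views of $C$ under which $\sigma_S$ violates $C$. Then $\overline\cB$ is the event that $\sigma_S$ is a solution.

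Fix a site $u$. The total probability of the members of $\cB$ that mention $u$ is the expected number of constraints that are violated by $\sigma_S$ and whose view mentions $u$. Suppose $u$ belongs to a variable class, and condition on the layout of all variable classes. This determines which views mention $u$. By (W2), they are the views of at most four variables, and hence of at most $4\Delta$ constraints. By Lemma~\ref{lem:uniform}, each of these constraints is violated by $\sigma_S$ with conditional probability at most $p$. If $u$ belongs to a value class, condition on the value classes instead.

Lemma~\ref{lem:lll} now applies with $\eta=4p\Delta$ and $\kappa=22k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poincare}}
Let $\E$ denote expectation over $\sigma\sim\mu$ and an independent random layout $\xi$. Let $\E^*$ denote the same expectation conditioned on $\sigma_S$ being a solution. By Lemma~\ref{lem:uniform}, under $\E^*$ the assignments $\sigma$ and $\sigma_S$ are independent samples from $\mu$.

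For $s\in S$, let $Y_s=(f(\sigma)-f(\sigma_{K(s)}))^2$ if $\sigma_{K(s)}$ is a solution, and $Y_s=0$ otherwise. By the definition of the chain,
\begin{equation}\label{eq:dirichlet}
\sum_{s\in S}\E\,Y_s=4|S|\,\cE(f).
\end{equation}

\smallskip\noindent\emph{Step 1: bounding the variance under $\E^*$.}
Suppose $\sigma$ and $\sigma_S$ are solutions, and consider the pairs $x\cdot(\sigma,\xi)$, where $x$ ranges over the unions of components. The two ends of such a pair are $\sigma_x$ and $\sigma_{S\setminus x}$, and both are solutions by Lemma~\ref{lem:hybrid}. By Lemma~\ref{lem:action}, these families partition the conditioned probability space, and the members of one family are equally likely.

Each family is an orbit of a hypercube with one coordinate for each component, so a uniform $x$ gives a uniform member of the family. Apply Lemma~\ref{lem:enflo} to $x\mapsto f(\sigma_x)$ on each family and average:
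\begin{equation}\label{eq:cube}
2\Var_\mu(f)=\E^*\bigl(f(\sigma)-f(\sigma_S)\bigr)^2\le\E^*\sum_{\text{components }K}\bigl(f(\sigma)-f(\sigma_K)\bigr)^2\le\sum_{s\in S}\E^*Y_s .
\end{equation}

\smallskip\noindent\emph{Step 2: removing the conditioning.}
Fix $s$ and $\sigma$. To \emph{inspect} a switch $s'$, reveal whether it is enabled, the positions of the at most four points $z$ with $s'\in S(z)$, and the views of all constraints containing these points. This mentions at most $9+88k\Delta\le100k\Delta$ sites. It identifies the two points at the ends of $s'$, and every live constraint $C$ with $s'\in S(C)$.

Explore $K(s)$ by breadth-first search from $s$, stopping after at most $T$ inspections. The outcome decides whether $|K(s)|\le T$, and in that case it determines $\sigma_{K(s)}$. So it determines the random variable
\[
Z_s=\begin{cases}Y_s&\text{if }|K(s)|\le T,\\ 1&\text{otherwise.}\end{cases}
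\]
The possible outcomes are patterns that partition the layouts, each mentioning at most $100k\Delta T$ sites. By Lemma~\ref{lem:tilt}, the conditioning multiplies the probability of each outcome by at most
\[
\exp(16p\Delta\cdot100k\Delta T)=\exp(9600\,pk^2\Delta^3\ell)\le\e^{\ell/1000}.
\]
Now average over $\sigma$, which has distribution $\mu$ under both $\E$ and $\E^*$. Since $Y_s\le1$, Lemma~\ref{lem:small} gives
\[
\E^*Y_s\le\E^*Z_s\le\e^{\ell/1000}\,\E Z_s\le\e^{\ell/1000}\bigl(\E Y_s+\e^{-\ell}\bigr).
\]
Summing over $s$ and using \eqref{eq:dirichlet}, \eqref{eq:cube} and $|S|\le2n$ proves the lemma. \qed

\section{Analysis of the main algorithm}

We now prove Theorem~\ref{thm:main}, with $\delta,\ell,A,t,R$ as in Section~\ref{sec:alg}.

\begin{lemma}\label{lem:warm}
Assume \eqref{eq:cond}. Every nonempty set $F$ of solutions satisfies
\[
\mu(F)\,\dtv\bigl(\mu(\cdot\mid F)M^t,\ \mu\bigr)\le\delta .
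\]
\end{lemma}

\begin{proof}
Let $f$ take values in $[0,1]$. Then so does $Mf$, and \eqref{eq:drop} and Lemma~\ref{lem:poincare} give
\[
\Var_\mu(Mf)\le(1-1/A)\Var_\mu(f)+\e^{-\ell}.
\]
Iterating from the indicator of $F$,
\[
\Var_\mu(M^t\mathbf 1_F)\le\e^{-t/A}+A\e^{-\ell}\le5n\,\e^{-0.999\ell}\le\delta^2 .
\]
Since $M$ is symmetric, $\mu(\cdot\mid F)M^t$ has density $M^t\mathbf 1_F/\mu(F)$ with respect to $\mu$. So the quantity in the lemma equals $\frac12\E_\mu|M^t\mathbf 1_F-\mu(F)|$, which is at most $\delta$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_j$ be uniform on the solutions of $\Phi_j$, and treat aborting as an extra absorbing outcome. Consider stage $j$ with input distribution $\mu_{j-1}$. Let $F$ be the set of solutions of $\Phi_{j-1}$ that are not solutions of $\Phi_j$. The stage adds at most $\Delta$ constraints, so $\mu_{j-1}(F)\le2p\Delta\le1/2$ by Corollary~\ref{cor:spread}.

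Let $d_r$ be the distance of the output from $\mu_j$ when $r$ runs are allowed. An input outside $F$ is returned at once, and its conditional distribution is exactly $\mu_j$. An input in $F$ is updated by one run, and the stage then starts again with $r-1$ runs left. Lemma~\ref{lem:warm}, applied to $\Phi_{j-1}$, therefore gives
\[
d_r\le\delta+\mu_{j-1}(F)\,d_{r-1}\le\delta+d_{r-1}/2 .
\]
Hence $d_R\le2\delta+2^{-R}\le3\delta$. Applying a stage to two input distributions cannot increase their distance, so the total error is at most $3n\delta=\eps$.

The algorithm makes at most $nRt$ steps of the chain, and $t=O\bigl(n(n/\delta)^{0.003}\log(n/\delta)\bigr)$. By Lemma~\ref{lem:chain}, the running time is $O\bigl(\Delta n^3(n/\eps)^{0.006}\log^2(n/\eps)\bigr)$, which is within the stated bound.
\end{proof}

\section{Analysis for $(k,q)$-uniform formulas}\label{sec:unif}

This section proves Theorem~\ref{thm:unif}. The algorithm uses state compression \cite{FHY21}, with the compression into blocks of \cite{HQS24}. Here we can afford to exchange whole permutations between two solutions, so no network is needed.

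Call two constraints \emph{adjacent} if they meet a common permutation set. Closed neighbourhoods then have size at most $D=kq\Delta$, and the hypotheses give $D\le q^{k/12}$. Put $\rho=q^{-k/3}$, so that $12D^2\rho\le1$ and $D\sqrt\rho\le1/3$.

Let $b=\lceil3\sqrt q\,\rceil$, and split each $P_i$ into blocks of sizes between $b$ and $2b$. The \emph{projection} $\omega=(\omega_1,\dots,\omega_m)$ of a valid assignment records the set of values on each block. Let $\nu$ be its distribution under $\mu$. We run the Glauber dynamics for $\nu$: pick a uniform index $i$ and redraw $\omega_i$ given the other coordinates $\omega_{-i}$.

Fixing some coordinates of $\omega$ gives a PDC formula in which the corresponding blocks are permutation sets. Its violation probability is at most $(\e/b)^k\le q^{-k/2}$, so Corollary~\ref{cor:spread} applies. In particular, $\nu$ has full support. For a uniform solution of any such formula, even after deleting constraints,
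\begin{equation}\label{eq:block}
\Prb[E\subseteq\sigma]\le(3/b)^{|E|}\le q^{-|E|/2}\qquad\text{for every matching }E.
\end{equation}

\subsection{Mixing time}
We use path coupling \cite{BD97} in the following form. Suppose that, from any two states differing in one coordinate, one step can be coupled to give expected Hamming distance at most $1-\gamma$. Then after $N$ steps from any start, the distance from stationarity is at most $m\e^{-\gamma N}$.

\begin{lemma}\label{lem:glauber}
After $N=\lceil2m\ln(2m/\eps)\rceil$ steps, the Glauber dynamics is within $\eps/2$ of $\nu$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ differ only in coordinate $j$. Updating $j$ removes the difference. For $i\ne j$, take independent $X\sim\mu(\cdot\mid\omega_{-i})$ and $X'\sim\mu(\cdot\mid\omega'_{-i})$. Mark the constraints contained in $X\cup X'$. Let $U$ consist of $P_j$ and all permutation sets connected to it through marked constraints.

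Exchange $X$ and $X'$ on the permutation sets outside $U$. This preserves $X\cup X'$, the set $U$ and the prescribed projections. It also gives two solutions, because each marked constraint lies entirely inside or entirely outside $U$. So it is a measure-preserving involution. When $P_i\notin U$ it exchanges the restrictions of $X$ and $X'$ to $P_i$. Hence the two updates at $i$ can be coupled to disagree with probability at most $\Prb[P_i\in U]$.

If $P_i\in U$, take a shortest path $C_1,\dots,C_r$ of marked constraints from $P_j$ to $P_i$. Its odd-numbered members are disjoint. They contain at least $kr/2$ pairs, each lying in $X$ or in $X'$. By \eqref{eq:block}, a given path of this kind is marked with probability at most $(2q^{-1/2})^{kr/2}\le\rho^{r/2}$. There are at most $q\Delta\cdot D^{r-1}\cdot k=D^r$ choices of the path and of $i$. The disagreement probabilities therefore sum to at most $\sum_{r\ge1}(D\sqrt\rho)^r\le1/2$, and path coupling applies with $\gamma=1/(2m)$.
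\end{proof}

\subsection{Implementation}
A constraint is \emph{open} under $\omega$ if, for each of its pairs $(v,c)$, the block of $v$ receives the value $c$. Only open constraints can be violated by an assignment with projection $\omega$. A \emph{cluster} is a connected component of open constraints.

Start from the projection of a uniform valid assignment. To update coordinate $i$, repeat the following \emph{trial} until it accepts.
\begin{enumerate}
\item Draw a uniform bijection $\sigma_i:P_i\to Q_i$, and replace $\omega_i$ by its projection. Find the cluster $\cK$ that meets $P_i$; it may be empty.
\item Draw the variables of $\cK$ outside $P_i$ uniformly, without replacement, from the values of their blocks. Repeat until all constraints of $\cK$ that avoid $P_i$ hold.
\item Accept if these values and $\sigma_i$ satisfy all of $\cK$.
\end{enumerate}
No open constraint joins the permutation sets of $\cK$ to any others. So a trial is equivalent to drawing $\sigma_i$, drawing an independent uniform solution of the constraints that avoid $P_i$ given $\omega_{-i}$, and testing the constraints that meet $P_i$. Thus the update has the correct distribution. By \eqref{eq:block}, a trial accepts with probability at least $1-q\Delta q^{-k/2}\ge1/2$.

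After $N$ updates, sample the variables of each cluster by rejection as in step (2), and fill in the remaining variables uniformly within their blocks. This samples $\mu(\cdot\mid\omega)$, so the output is within $\eps/2$ of $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Let $\ell=\lceil10\ln(n/\eps)\rceil$. Abort the algorithm above if an update needs more than $\ell$ trials, if a cluster of at least $\ell\Delta$ constraints is met, or if a rejection loop needs more than $\lceil\ell(1-q^{-k/2})^{-\ell\Delta}\rceil$ attempts.

A given update needs too many trials with probability at most $2^{-\ell}$. By \eqref{eq:block} and the chain rule, an attempt on fewer than $\ell\Delta$ constraints succeeds with probability at least $(1-q^{-k/2})^{\ell\Delta}$. So a given rejection loop is too long with probability at most $\e^{-\ell}$.

To bound the clusters, fix the sequence of updated indices, and draw $\ell$ proposals $\sigma_i$ for each update in advance. Consider the final projection, or the projection formed from any one proposal. Each of its coordinates $\omega_j$ was last drawn either uniformly or from $\mu(\cdot\mid\omega_{-j})$. In both cases $P_j$ was a single permutation set of size $q$.

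Take a matching of $r$ pairs in $P_j\times Q_j$. Given the earlier projections, all its values land in the blocks of their variables with probability at most $(2b)^r(3/q)^r\le q^{-r/3}$. This follows from Corollary~\ref{cor:spread} by choosing the variable that receives each value. Multiply these bounds in the order in which the coordinates were drawn. Then any $\ell$ disjoint constraints are all open with probability at most $\rho^\ell$. By Lemma~\ref{lem:tree} and $|\cC|\le nD$, the projection has a cluster of size at least $\ell\Delta$ with probability at most $n\e^{-\ell}$. Since $N\le n\ell$, the total probability of aborting is at most $5n^2\ell^22^{-\ell}\le\eps/2$.

For the running time, keep for each permutation set a list of the open constraints that meet it. In one trial, refreshing these lists costs $O(kq\Delta)$, and exploring the cluster or making one attempt costs $O(k\ell\Delta)$. Each rejection loop makes $O(\ell(n/\eps)^\theta)$ attempts. There are at most $N\ell=\widetilde O(n/q)$ trials, and one attempt on every final cluster costs $O(n\Delta)$ in all. The total is $\widetilde O(k\Delta n(n/\eps)^\theta)$.
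\end{proof}

\appendix
\section{Missing proofs in Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
The second inequality holds because $\eta\le1/4$. The last assertion follows from the first inequality because $(1-2\eta)^\kappa\ge1/2$. We prove positivity and the first inequality by induction on $|\cB|$, the empty family being trivial.

By induction, a member $B$ has probability at most $2\Prb[B]\le1/2$ given that some proper subfamily is avoided. This gives $\Prb[\overline\cB]>0$. Let $\cB'$ consist of the members that share no site with $E$. Add the other members one at a time, and group them by a site shared with $E$. This gives
\[
\Prb[\overline\cB]\ge\Prb[\overline{\cB'}]\prod_{B\in\cB\setminus\cB'}(1-2\Prb[B])\ge\Prb[\overline{\cB'}]\,(1-2\eta)^{\|E\|}.
\]

Now take a random outcome and force $E$ to hold. Overwrite the prescribed coins. For each prescribed pair $(a,a')$ in turn, exchange the images of $a$ and of the current preimage of $a'$. Each step maps the bijections containing the earlier pairs onto those that also contain $(a,a')$, with fibres of equal size. So the result has the conditional distribution given $E$. The procedure only destroys pairs that share a site with $E$, so any member of $\cB'$ that occurred still occurs. Hence $\Prb[\overline{\cB'}\mid E]\le\Prb[\overline{\cB'}]$, and
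\[
\Prb[E\cap\overline\cB]\le\Prb[E\cap\overline{\cB'}]\le\Prb[E]\,\Prb[\overline{\cB'}].
\]
Dividing the second display by the first completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Suppose the given constraint $C$ lies in a connected marked set $W$ with $|W|\ge\ell\Delta$. Start with $I=\{C\}$. While $|I|<\ell$, fewer than $\ell\Delta$ constraints are related to a member of $I$. Since $W$ is connected, it contains a constraint that is not one of these but is adjacent to one of them. Add it to $I$.

We obtain $\ell$ pairwise disjoint marked constraints. They form a tree rooted at $C$ in which each constraint is within distance two of its parent in $G$. There are at most $4^{\ell-1}$ rooted plane trees on $\ell$ vertices, and at most $D^2$ choices for each vertex given its parent. So the probability is at most $(4D^2)^{\ell-1}\rho^\ell\le\e^{-\ell}/D$.
\end{proof}

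\begin{proof}[Proof of Lemma~\ref{lem:enflo}]
In terms of the Fourier coefficients of $g$, the left side is $4\sum_{|J|\text{ odd}}\hat g(J)^2$ and the right side is $4\sum_J|J|\,\hat g(J)^2$.
\end{proof}

\begin{thebibliography}{LWYZZ26}

\bibitem[Ach26]{Ach26} D.~Achlioptas. A sampling Lov\'asz Local Lemma. arXiv:2609.18712, 2026.

\bibitem[Alo91]{Alo91} N.~Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures Algorithms} 2, 1991.

\bibitem[ABT03]{ABT03} R.~Arratia, A.~D. Barbour and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. European Mathematical Society, 2003.

\bibitem[vdB93]{vdB93} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152, 1993.

\bibitem[BD97]{BD97} R.~Bubley and M.~Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. In \emph{FOCS}, 1997.

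\bibitem[BS15]{BS15} C.~Burnette and E.~Schmutz. Representing random permutations as the product of two involutions. arXiv:1507.05701, 2015.

\bibitem[CRV11]{CRV11} J.-R. Chazottes, F.~Redig and F.~V\"ollering. The Poincar\'e inequality for Markov random fields proved via disagreement percolation. \emph{Indag. Math.} 22, 2011.

\bibitem[Enf69]{Enf69} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8, 1969.

\bibitem[ES91]{ES91} P.~Erd\H os and J.~Spencer. Lopsided Lov\'asz Local Lemma and Latin transversals. \emph{Discrete Appl. Math.} 30, 1991.

\bibitem[FHY21]{FHY21} W.~Feng, K.~He and Y.~Yin. Sampling constraint satisfaction solutions in the local lemma regime. In \emph{STOC}, 2021.

\bibitem[G\v S26]{GS26} A.~Galanis and D.~\v Stefankovi\v c. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem[HSS11]{HSS11} B.~Haeupler, B.~Saha and A.~Srinivasan. New constructive aspects of the Lov\'asz Local Lemma. \emph{J. ACM} 58, 2011.

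\bibitem[HS17]{HS17} D.~G. Harris and A.~Srinivasan. A constructive Lov\'asz Local Lemma for permutations. \emph{Theory Comput.} 13, 2017.

\bibitem[HQS24]{HQS24} K.~He, G.~Qiu and X.~Sun. Sampling permutations satisfying constraints within the lopsided local lemma regime. arXiv:2411.02750, 2024.

\bibitem[JMP26]{JMP26} V.~Jain, C.~Mizgerd and H.~T. Pham. A general counting and sampling Lov\'asz local lemma. arXiv:2609.23671, 2026.

\bibitem[JS89]{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.

\bibitem[LWYZZ26]{LWYZZ26} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou. A counting and sampling Lov\'asz Local Lemma. arXiv:2608.08616, 2026.

\bibitem[LS07]{LS07} L.~Lu and L.~Sz\'ekely. Using Lov\'asz Local Lemma in the space of random injections. \emph{Electron. J. Combin.} 14, 2007.

\bibitem[Moi19]{Moi19} A.~Moitra. Approximate counting, the Lov\'asz Local Lemma, and inference in graphical models. \emph{J. ACM} 66, 2019.

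\bibitem[WY24]{WY24} C.~Wang and Y.~Yin. A sampling Lov\'asz Local Lemma for large domain sizes. In \emph{FOCS}, 2024.

\end{thebibliography}

\end{document}
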